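\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Grd}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathfrak{X}}
\newcommand{\sour}{\mathsf{s}}
\newcommand{\tar}{\mathsf{t}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}

\begin{document}

\title{Multiplicative forms for singular Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursztyn and Cabrera identified the multiplicative forms on a
source-simply-connected Lie groupoid with the IM forms on its Lie algebroid.
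We prove this correspondence for every locally finitely generated
Lie--Rinehart algebra and its diffeological Weinstein groupoid. The algebra
need not be integrable or locally free, and its base may be any closed subset
of a manifold to which the anchor is tangent. The integration of IM forms
needs no finiteness at all, provided that the anchor has leaves. Two examples
show that these hypotheses cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this paper is the infinitesimal description of multiplicative
forms on groupoids that are not manifolds. A $k$-form $\omega$ on a groupoid
is \textit{multiplicative} when its pull-back under the multiplication is the
sum of its pull-backs from the two factors. Bursztyn and Cabrera \cite{BC}
proved that, on a source-simply-connected Lie groupoid with Lie algebroid
$A\to M$, such forms correspond bijectively to \textit{IM $k$-forms}. These
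are the pairs of bundle maps $\mu:A\to\wedge^{k-1}T^*M$ and
$\nu:A\to\wedge^kT^*M$ such that, for all sections $e,e'$,
\begin{align}
i_{\rho(e)}\mu(e')&=-i_{\rho(e')}\mu(e),\label{eq:IM1}\\
\mu([e,e'])&=\Lie_{\rho(e)}\mu(e')-i_{\rho(e')}\dd\mu(e)-i_{\rho(e')}\nu(e),
\label{eq:IM2}\\
\nu([e,e'])&=\Lie_{\rho(e)}\nu(e')-i_{\rho(e')}\dd\nu(e).\label{eq:IM3}
\end{align}
Their theorem contains the integration of Poisson and Dirac structures
\cite{CaFe,BCWZ}, and it is closely tied to the Van Est isomorphism of
\cite{AC}.

The theorem has since been extended to forms with coefficients
\cite{CSS,DE}, to tensors \cite{BD} and to local Lie groupoids \cite{CMS}.
Non-integrable Poisson manifolds were treated by means of stacks in
\cite{TZ}, and a Van Est theorem for forms on higher Lie groupoids appears in
\cite{CdH}. In all of these works the infinitesimal object is built from
vector bundles over a manifold. Yet \eqref{eq:IM1}--\eqref{eq:IM3} only
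involve a module with a bracket and an anchor, that is, a
\textit{Lie--Rinehart algebra}. Singular foliations, Dirac structures of
non-constant rank and singular Poisson varieties all give Lie--Rinehart
algebras that do not come from vector bundles, and the last two carry
tautological IM forms.

Groupoids are available in this generality. They were attached to singular
foliations in \cite{AS,GV} and to singular subalgebroids in \cite{AZ,TrZ}.
Villatoro \cite{Vi} extended the path construction of Crainic and Fernandes
\cite{CF} to Lie--Rinehart algebras, as a set-theoretic groupoid. With the
quotient diffeology, which is the structure used in \cite{GV} for foliations,
this \textit{Weinstein groupoid} $\Grd(L)$ has differential forms, and one may
ask which of them are multiplicative.

We consider a Lie--Rinehart algebra $L$ over a closed subset $X$ of a manifold
$M$, with anchor tangent to $X$. We say that $L$ \textit{has leaves} if the
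rank of the anchor is constant along $L$-paths. Theorem~\ref{thm:main} states
the following, for every $k\geq1$.
\begin{enumerate}
\item If $L$ has leaves, then each IM $k$-form on $L$ integrates to a unique
multiplicative $k$-form on $\Grd(L)$.
\item If $L$ is locally finitely generated, then it has leaves, and
differentiation is a bijection
$$
\Omega^k_{\mathrm{mult}}(\Grd(L))\longrightarrow\Omega^k_{\mathrm{IM}}(L).
$$
The same bijection holds, with no finiteness assumption, if $X=M$ and $L$ is a
module of sections of a vector bundle and has leaves.
\end{enumerate}
The theorem of \cite{BC} is the case in which $L$ is the space of all sections
of an integrable Lie algebroid. One might hope for a bijection for every $L$,
but this is false in both directions. Without finiteness, a multiplicative
form may violate \eqref{eq:IM2} (Proposition~\ref{prop:witt}). Without leaves,
there is an IM $1$-form over $\R^3$ that does not integrate
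(Proposition~\ref{prop:kupka}).

The proof in \cite{BC} applies Lie's second theorem to sums of tangent
groupoids. We start instead from the integral over paths used in
\cite{CaFe,BCWZ}, which for arbitrary $k$ is described in a remark of
\cite[Sec.~4]{BC}. This integral is invariant under \textit{smooth families}
of homotopies. However, two families of paths define the same map into
$\Grd(L)$ as soon as they are homotopic for \textit{each} value of the
parameter, and the homotopies may depend on the parameter in an arbitrary way.
Bridging this gap is the main step. We express the integral through a
\textit{flux}, akin to the monodromy of \cite{CF}, which depends only on
deformation classes of discs in the leaves. Countably many families of discs
then suffice, however large $L$ is, and Baire's theorem applies. The use of
Baire's theorem to push forms down to a quotient comes from the study of basic
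forms \cite{HMS,KW,Mi}. Our counterexample without leaves adapts Kupka's
counterexample to Sard's theorem in infinite dimensions \cite{Ku}.

Section~\ref{sec:LR} describes $\Grd(L)$, and Section~\ref{sec:IM} develops
the calculus of IM forms over a singular base. Homotopy invariance is proved
in Section~\ref{sec:homotopy}. Section~\ref{sec:mult} contains the main
theorem and its special cases, and Section~\ref{sec:sharp} the two
counterexamples.

\subsection*{Notation and conventions}

The manifold $M$ is Hausdorff and second countable, $X\subseteq M$ is closed,
and $\cO$ is the algebra of restrictions to $X$ of smooth functions on $M$.
The letters $U$ and $S$ denote open subsets of Euclidean spaces. Repeated
indices are summed.

A \textit{plot} of $X$ is a smooth map $U\to M$ with values in $X$. A
\textit{$k$-form} $\alpha$ on $X$, or on any diffeological space, assigns to
each plot $p$ a $k$-form $p^*\alpha$ on its domain, compatibly with smooth
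changes of parameters \cite{IZ}. Forms on $M$ restrict to forms on $X$, and on
a manifold one recovers the usual notion.

If $\beta$ is a form on $U\times\R$, then $\beta|_{t}$ is its pull-back to
$U\times\{t\}$, and $\int_0^1\beta\,\dd t$ means the form
$\int_0^1\beta|_t\,\dd t$ on $U$. Double integrals are read in the same way.
We fix a smooth function $\kappa:\R\to[0,1]$ which equals $0$ near
$(-\infty,0]$ and $1$ near $[1,\infty)$.

\section{Lie--Rinehart algebras and their groupoids}\label{sec:LR}

\subsection{Lie--Rinehart algebras over closed sets}

A vector field on $M$ is \textbf{tangent} to $X$ if each of its integral
curves that meets $X$ lies in $X$. For instance, if $X$ is the zero set of a
finitely generated ideal, any vector field preserving the ideal is tangent to
$X$, because the generators satisfy a linear differential equation along its
integral curves. The next argument is due to Bony \cite{Bony}.

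\begin{lemma}\label{lem:bony}
If $V_1,\dots,V_N$ are tangent to $X$ and the functions $a^i(t)$ are smooth,
then a solution of $\dot y=a^i(t)V_i(y)$ that meets $X$ lies in $X$.
\end{lemma}

\begin{proof}
Work in a chart around $y(t_0)\in X$. For $t$ near $t_0$, let $z$ be a point of
$X$ nearest to $y(t)$. The integral curve of $V_i$ through $z$ lies in $X$, so
$V_i(z)$ is orthogonal to $y(t)-z$. Hence the upper right derivative of
$\delta(t)=\mathrm{dist}(y(t),X)^2$ is at most
$2\langle y-z,a^i(V_i(y)-V_i(z))\rangle\leq C\delta(t)$. Thus $\delta$ vanishes
just after $t_0$ and, reversing time, just before $t_0$. The set of $t$ with
$y(t)\in X$ is therefore open and closed.
\end{proof}

In particular, the vector fields tangent to $X$ form a $C^\infty(M)$-module.
Let $\cX(X)$ be the $\cO$-module of their restrictions to $X$. Its elements act
on $\cO$ by derivations, and $[V,W]|_X$ depends only on $V|_X$ and $W|_X$.

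\begin{definition}
A \textbf{Lie--Rinehart algebra over $X$} is an $\cO$-module $L$ with a Lie
bracket and an $\cO$-linear, bracket-preserving map $\rho:L\to\cX(X)$ such that
$[e,fe']=f[e,e']+(\rho(e)f)e'$ for $f\in\cO$. It is \textbf{finitely generated
near $x$} if there are $e_1,\dots,e_N\in L$ and $\chi\in\cO$, equal to $1$ near
$x$, with $\chi L\subseteq\sum_i\cO e_i$. It is \textbf{locally finitely
generated} if this holds for all $x\in X$.
\end{definition}

Given elements $e_i\in L$, we write $V_i$ for an extension of $\rho(e_i)$ to a
vector field on $M$.

\subsection{The Weinstein groupoid}

Let $\gamma:S\to X$ be a plot. A \textbf{section along $\gamma$} is a section of
the sheaf associated with $S'\mapsto C^\infty(S')\otimes_\cO L$. Near any
compact set it is a finite sum $w=w^i\otimes e_i$. Its anchor
$\rho(w)=w^i\,V_i\circ\gamma$ is a vector field along $\gamma$. Suppose that $t,s$
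are among the coordinates on $S$, and that $a=a^i\otimes e_i$ and
$b=b^j\otimes e_j$ satisfy
\begin{equation}\label{eq:anchors}
\rho(a)=\pa_t\gamma,\qquad\rho(b)=\pa_s\gamma.
\end{equation}
Following \cite{HM}, we define their \textbf{curvature} by
\begin{equation}\label{eq:F}
F(a,b)=\pa_tb^j\otimes e_j-\pa_sa^i\otimes e_i+a^ib^j\otimes[e_i,e_j].
\end{equation}
By the Leibniz rule and \eqref{eq:anchors}, it does not depend on the
expressions chosen for $a$ and $b$. Moreover,
$\rho(F(a,b))=\pa_t\pa_s\gamma-\pa_s\pa_t\gamma=0$.

A \textbf{family on $S$, with parameters in $U$}, is a plot
$\gamma:U\times S\to X$ together with one section $a_j$ along $\gamma$ for each
coordinate $t^j$ of $S$, such that $\rho(a_j)=\pa_{t^j}\gamma$. It is
\textbf{flat} if all $F(a_i,a_j)$ vanish, which is automatic when $\dim S=1$.
Under smooth maps $(u,z)\mapsto(\phi(u),\psi(u,z))$, a family pulls back like
the $1$-form $a_j\,\dd t^j$ along $S$, and its curvature pulls back like a
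$2$-form. So flatness is preserved.

A \textbf{family of paths} is a family $(\gamma,a)$ on $\R$ such that $a=0$ for
$t\notin[\varepsilon,1-\varepsilon]$, for some $\varepsilon>0$. When $U$ is a
point we speak of a \textbf{path}, and we write $a_u$ for the path at the
parameter $u$. A \textbf{homotopy} from $a|_{s=0}$ to $a|_{s=1}$ is a flat
family $(\gamma,a,b)$ on $\R^2$, without parameters, such that $a$ and $b$
vanish for $t\notin[\varepsilon,1-\varepsilon]$. Homotopies can be concatenated
in $t$, and also in $s$ after reparametrization by $\kappa$.

\begin{definition}[cf.\ \cite{CF,GV,Vi}]
The \textbf{Weinstein groupoid} $\Grd(L)$ is the set of homotopy classes of
paths, with $\sour[a]=\gamma(0)$, $\tar[a]=\gamma(1)$, and multiplication given
by concatenation. Its plots are the maps that are locally of the form
$u\mapsto[a_u]$ for a family of paths $a$.
\end{definition}

Consider a flat family on a convex set $S$. Two curves in $S$ that are
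stationary near their common ends are linearly homotopic, so the paths obtained
by pulling back along them are homotopic. This gives invariance under
reparametrization and the groupoid axioms, the units being the zero paths. For
$p,q\in S$, let $g(u;p,q)\in\Grd(L)$ be the class of the pull-back along
$t\mapsto p+\kappa(t)(q-p)$. It is a plot in $(u,p,q)$, and the same remark
shows that
\begin{equation}\label{eq:chasles}
g(u;q,r)\,g(u;p,q)=g(u;p,r).
\end{equation}

A form $\omega$ on $\Grd(L)$ is \textbf{multiplicative} if
$(p_1p_2)^*\omega=p_1^*\omega+p_2^*\omega$ for all composable plots $p_1,p_2$.
We write $\Omega^k_{\mathrm{mult}}(\Grd(L))$ for the space of such $k$-forms.

\begin{example}\label{ex:lie}
Let $L=\Gamma(A)$, where $A$ is the Lie algebroid of a source-simply-connected
Lie groupoid $\Grd$. Sending a path $a$ to the end point of the solution of
$\dot g=a\cdot g$ that starts at a unit is an isomorphism of groupoids
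$\Grd(L)\to\Grd$, see \cite{CF}. It takes plots to smooth maps. Conversely, the
elements of $\Grd$ near a given one are obtained from units by composing flows
of right-invariant vector fields, with smoothly varying times. So smooth maps
into $\Grd$ lift locally to families of paths, and $\Grd(L)$ and $\Grd$ have
the same plots and the same forms.
\end{example}

\subsection{Leaves}

For $x\in X$ we put $D_x=\{\rho(e)_x:e\in L\}\subseteq T_xM$, and we call
$\dim D_x$ the \textbf{rank} at $x$. We say that $L$ \textbf{has leaves} if the
rank is constant along every path. For $X=M$, this says that $D$ is an
integrable singular distribution \cite{He,St,Su}. The following is essentially
Hermann's argument \cite{He}.

\begin{lemma}\label{lem:leaves}\leavevmode
\begin{enumerate}
\item If $L$ is locally finitely generated, then it has leaves.
\item Suppose that $L$ has leaves, and let $\gamma(\sigma,t)$ be a plot with
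$\pa_t\gamma=a^i\,V_i\circ\gamma$ for smooth functions $a^i$, where $t$ runs
over an interval. If $\pa_\sigma\gamma\in D$ at $(\sigma,t_0)$, then
$\pa_\sigma\gamma\in D$ at $(\sigma,t)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are local in $t$, so we work in a chart. For a vector field
$\xi$ along a solution of $\pa_t\gamma=a^i\,V_i\circ\gamma$, put
$\nabla\xi=\pa_t\xi-a^iV_i'(\gamma)\xi$, where $V_i'$ is the Jacobian matrix.
Then, for $W\in\rho(L)$,
\begin{equation}\label{eq:nabla}
\nabla(W\circ\gamma)=a^i\,[V_i,W]\circ\gamma,\qquad
\nabla(\pa_\sigma\gamma)=(\pa_\sigma a^i)\,V_i\circ\gamma.
\end{equation}
If $W_1,\dots,W_N$ are the anchors of local generators, we get
$\nabla(W_j\circ\gamma)=c_j^l(t)\,W_l\circ\gamma$ with $c_j^l$ smooth. In a
parallel frame, the matrix $W$ with columns $W_j\circ\gamma$ solves
$\dot W=Wc$, so its rank is constant. This proves (1). In (2), $D$ is a vector
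bundle along $t\mapsto\gamma(\sigma,t)$. By \eqref{eq:nabla}, it is preserved
by $\nabla$, and the class of $\pa_\sigma\gamma$ modulo $D$ is parallel.
\end{proof}

\section{IM forms on Lie--Rinehart algebras}\label{sec:IM}

\subsection{Contractions}

Forms on $X$ and on $\Grd(L)$ are not given as functions of tangent vectors, so
contractions have to be constructed. The operator $\iota_e$ below replaces
contraction with a right-invariant vector field followed by restriction to the
units.

\begin{lemma}\label{lem:iota}
For each $\beta\in\Omega^k(\Grd(L))$ there is a unique $\cO$-linear map
$L\to\Omega^{k-1}(X)$, $e\mapsto\iota_e\beta$, with the following property. If
$(\gamma,a^i\otimes e_i)$ is a family on an interval around $0$, and
$h(u,\tau)=g(u;0,\tau)$, then
\begin{equation}\label{eq:iota}
(i_{\pa_\tau}h^*\beta)|_{\tau=0}=(a^i\,\gamma^*\iota_{e_i}\beta)|_{\tau=0}.
\end{equation}
\end{lemma}

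\begin{proof}
Let $e\in L$ and let $p:U\to X$ be a plot. Locally in $U$, the flow of
$\rho(e)$ gives a family with $\gamma(\cdot,0)=p$ and $a=1\otimes e$. We must
define $p^*\iota_e\beta$ as the left-hand side of \eqref{eq:iota} for this
family. This is compatible with changes of parameters, so it defines a form on
$X$.

For a general family, write
$\tau a^i(u,\tau\kappa(t))=\tau a^i(u,0)+\tau^2r^i(u,\tau,t)$ with $r^i$
smooth. Let $H(u,\tau,\lambda,\delta)$ be the class of the path that starts at
$\gamma(u,0)$ and has section
$$
\kappa'(t)\big(\lambda^i+\delta\,r^i(u,\tau,t)\big)\otimes e_i .
$$
By Lemma~\ref{lem:bony}, $H$ is a plot near $\tau=\lambda=\delta=0$. We have
$h(u,\tau)=H(u,\tau,\tau a(u,0),\tau^2)$, where $a=(a^i)$. Replacing $\tau^2$ by
$0$ does not change the $1$-jet of the argument of $H$ along $\tau=0$, so it
does not change the left-hand side of \eqref{eq:iota}. Since
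$E(u,\lambda)=H(u,\tau,\lambda,0)$ is independent of $\tau$, that side equals
$$
a^i(u,0)\,(i_{\pa_{\lambda^i}}E^*\beta)|_{\lambda=0}.
$$
The restriction of $E$ to the $i$-th axis is the plot that defines
$\iota_{e_i}\beta$, and \eqref{eq:iota} follows. Linearity is \eqref{eq:iota}
applied to $1\otimes(fe+e')=(f\circ\gamma)\otimes e+1\otimes e'$.
\end{proof}

For a form $\alpha$ on $X$ we define
$$
i_{\rho(e)}\alpha=\iota_e(\tar^*\alpha),\qquad
\Lie_{\rho(e)}=\dd\,i_{\rho(e)}+i_{\rho(e)}\dd .
$$
These operators depend only on the flow of $\rho(e)$. On restrictions of forms
on $M$ they are the usual ones.

\begin{corollary}\label{cor:chain}
Let $(\gamma,a^i\otimes e_i)$ be a family on an interval $J$, with parameters
in $U$. For every form $\alpha$ on $X$, we have on $U\times J$
\begin{equation}\label{eq:chain}
i_{\pa_t}\gamma^*\alpha=a^i\,\gamma^*(i_{\rho(e_i)}\alpha).
\end{equation}
If $\omega$ is multiplicative, and $\hat g:U\times J\to\Grd(L)$ is a plot with
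$\hat g(u,t')=g(u;t,t')\,\hat g(u,t)$ for all $t,t'$, then
\begin{equation}\label{eq:chainG}
i_{\pa_t}\hat g^*\omega=a^i\,\gamma^*(\iota_{e_i}\omega).
\end{equation}
\end{corollary}

\begin{proof}
Apply \eqref{eq:iota} to the shifted family $(\gamma,a)(u,t+\tau)$, with
parameters $(u,t)$, for which $h=g(u;t,t+\tau)$. As
$\tar\circ h=\gamma(u,t+\tau)$, we get \eqref{eq:chain}. For \eqref{eq:chainG},
use multiplicativity on $\hat g(u,t+\tau)=h\cdot\hat g(u,t)$, whose second
factor is independent of $\tau$.
\end{proof}

\subsection{The IM equations}

\begin{definition}
An \textbf{IM $k$-form} on $L$, $k\geq1$, is a pair of $\cO$-linear maps
$\mu:L\to\Omega^{k-1}(X)$ and $\nu:L\to\Omega^k(X)$ satisfying
\eqref{eq:IM1}--\eqref{eq:IM3}. These pairs form the space
$\Omega^k_{\mathrm{IM}}(L)$.
\end{definition}

\begin{example}\label{ex:taut}
On $\cX(M)\oplus\Omega^{k-1}(M)\oplus\Omega^k(M)$, consider the bracket
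\begin{multline}\label{eq:bracket}
[(V,\alpha,\beta),(W,\alpha',\beta')]\\
=\big([V,W],\ \Lie_V\alpha'-i_{W}(\dd\alpha+\beta),\
\Lie_V\beta'-i_{W}\dd\beta\big).
\end{multline}
Put $\theta=\dd\alpha+\beta$. Left multiplication by $(V,\alpha,\beta)$ is the
sum of $\Lie_V$ and the map
$(W,\alpha',\beta')\mapsto(0,-i_W\theta,-i_W\dd\theta)$, and the form $\theta$ of
a bracket is $\Lie_V\theta'-\Lie_W\theta$. It follows that left multiplication
takes brackets to commutators. Now let $L$ be a submodule that is closed under
\eqref{eq:bracket} and whose elements satisfy $i_V\alpha=0$ and $i_V\beta=0$.
The bracket is skew-symmetric on $L$, so $L$ is a Lie--Rinehart algebra over
$M$. Its last two projections are an IM $k$-form.
\end{example}

Let $(\mu,\nu)$ be any pair of $\cO$-linear maps as above. For a section
$w=w^i\otimes e_i$ along a plot $\gamma$, we define forms on the domain of
$\gamma$ by
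$$
\mu_w=w^i\,\gamma^*\mu(e_i),\qquad\nu_w=w^i\,\gamma^*\nu(e_i),\qquad
\Lambda_w=\dd\mu_w+\nu_w.
$$
For a Lie algebroid, $\Lambda_w$ is the pull-back by $w$ of the linear form that
\cite{BC} associates with $(\mu,\nu)$. If the pull-back of $w$ to a point $z$ is
zero, then $w^i(z)e_i$ is a combination of elements of $L$ with coefficients
vanishing at $\gamma(z)$. In that case $\mu_w$ and $\nu_w$ vanish at $z$.

We measure the failure of the IM equations by
\begin{align*}
S_\mu(e,e')&=i_{\rho(e)}\mu(e')+i_{\rho(e')}\mu(e),\\
T_{\mu,\nu}(e,e')&=\Lie_{\rho(e)}\mu(e')-i_{\rho(e')}(\dd\mu(e)+\nu(e))
-\mu([e,e']).
\end{align*}
Thus $(\mu,\nu)$ is an IM form exactly when $S_\mu$, $T_{\mu,\nu}$ and
$T_{\nu,0}$ vanish. In that case $S_\nu=0$ as well, because
$T_{\mu,\nu}(e,e')+T_{\mu,\nu}(e',e)=\dd S_\mu(e,e')-S_\nu(e,e')$.

\begin{lemma}\label{lem:defect}
If $a,b$ satisfy \eqref{eq:anchors} and $F=F(a,b)$, then
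\begin{align}
i_{\pa_t}\mu_b+i_{\pa_s}\mu_a&=a^ib^j\,\gamma^*S_\mu(e_i,e_j),\label{eq:d1}\\
\Lie_{\pa_t}\mu_b-i_{\pa_s}\Lambda_a-\mu_F
&=a^ib^j\,\gamma^*T_{\mu,\nu}(e_i,e_j)
+b^j\,\dd a^i\wedge\gamma^*S_\mu(e_i,e_j).\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
The first identity is immediate from \eqref{eq:chain}. Write $\mu_i=\mu(e_i)$
and $\nu_i=\nu(e_i)$. Cartan's formula and \eqref{eq:chain} give
\begin{align*}
\Lie_{\pa_t}\mu_b&=\pa_tb^j\,\gamma^*\mu_j+a^ib^j\,\gamma^*\Lie_{\rho(e_i)}\mu_j
+b^j\,\dd a^i\wedge\gamma^*i_{\rho(e_i)}\mu_j,\\
i_{\pa_s}\Lambda_a&=\pa_sa^i\,\gamma^*\mu_i
+a^ib^j\,\gamma^*i_{\rho(e_j)}(\dd\mu_i+\nu_i)
-b^j\,\dd a^i\wedge\gamma^*i_{\rho(e_j)}\mu_i.
\end{align*}
Subtracting and comparing with \eqref{eq:F}, we obtain \eqref{eq:d2}.
\end{proof}

\begin{proposition}\label{prop:stokes}
Let $(\mu,\nu)$ be an IM form and let $\gamma$ be a plot of $X$.
\begin{enumerate}
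\item If $a,b$ satisfy \eqref{eq:anchors}, then
$\Lie_{\pa_t}\Lambda_b-\Lie_{\pa_s}\Lambda_a=\Lambda_{F(a,b)}$.
\item Let $\sigma$ be a coordinate such that $\pa_\sigma\gamma=\rho(c)$ for some
section $c$ along $\gamma$. If $\rho(w)=0$, then $i_{\pa_\sigma}\mu_w=0$ and
$i_{\pa_\sigma}\nu_w=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply \eqref{eq:d2} to $(\mu,\nu)$ and to $(\nu,0)$. Since
$\dd\nu_a=\dd\Lambda_a$, we get
$$
\Lie_{\pa_t}\mu_b-i_{\pa_s}\Lambda_a=\mu_F,\qquad
\Lie_{\pa_t}\nu_b-i_{\pa_s}\dd\Lambda_a=\nu_F.
$$
The differential of the first equation plus the second is (1). For (2),
introduce a variable $s$ on which nothing depends, so that
$\rho(w)=\pa_s\gamma$. Then \eqref{eq:d1} gives
$i_{\pa_\sigma}\mu_w=-i_{\pa_s}\mu_c=0$. The same argument applies to $\nu$.
\end{proof}

\section{Homotopy invariance}\label{sec:homotopy}

For a pair $(\mu,\nu)$ and a family of paths $a$ with parameters in $U$, we put
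\begin{equation}\label{eq:omega}
\omega_a=\int_0^1\Lambda_a\,\dd t\ \in\ \Omega^k(U).
\end{equation}
This form is compatible with changes of parameters. It is additive under
concatenation, and it changes sign when the paths are reversed.

\begin{theorem}\label{thm:inv}
Suppose that $L$ has leaves and that $(\mu,\nu)$ is an IM form. If $a$ is a
family of paths such that each $a_u$ is homotopic to a zero path, then
$\omega_a=0$.
\end{theorem}

Nothing is assumed about the dependence of the homotopies on $u$. The proof
occupies the rest of this section.

\subsection{The flux of a filling}

Let $(\gamma,a)$ be a family of loops, based at points $x(u)$ which all have the
same rank $d$. A \textbf{filling} is a plot $\Gamma:U\times\R^2\to X$ such that
the rank is $d$ along $\Gamma$, the derivatives $\pa_t\Gamma$ and $\pa_s\Gamma$
lie in $D$, and
$$
\Gamma(u,t,0)=\gamma(u,t),\qquad
\Gamma(u,t,1)=\Gamma(u,0,s)=\Gamma(u,1,s)=x(u).
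$$
Then $\Gamma^*D$ is a vector bundle, with local frames of the form
$V_i\circ\Gamma$. A partition of unity gives a $C^\infty$-linear map $j$, from
sections of $\Gamma^*D$ to sections of $L$ along $\Gamma$, with
$\rho\circ j=\mathrm{id}$. In particular $\Gamma$ has a \textbf{lift}, that is,
a pair of sections $A,B$ defined near $U\times[0,1]^2$ with
$\rho(A)=\pa_t\Gamma$ and $\rho(B)=\pa_s\Gamma$. We impose neither flatness nor
boundary conditions on lifts. The \textbf{flux} consists of the form
\begin{multline}\label{eq:flux}
P_\mu=\int_0^1\!\!\int_0^1\mu_{F(A,B)}\,\dd t\,\dd s
+\int_0^1\big(\mu_{a-A|_{s=0}}+\mu_{A|_{s=1}}\big)\dd t\\
+\int_0^1\big(\mu_{B|_{t=0}}-\mu_{B|_{t=1}}\big)\dd s
\end{multline}
in $\Omega^{k-1}(U)$, and of the form $P_\nu\in\Omega^k(U)$ defined in the same
way from $\nu$. Every section that occurs in \eqref{eq:flux} has zero anchor.

\begin{lemma}\label{lem:flux}\leavevmode
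\begin{enumerate}
\item $\omega_a=\dd P_\mu+P_\nu$.
\item The flux does not depend on the lift. If the fillings $\Gamma_\sigma$
depend smoothly on $\sigma$ in an interval $J$, and
$\pa_\sigma\Gamma_\sigma\in D$, then they all have the same flux.
\item If $\Gamma(u_0,\cdot,\cdot)$ is the base of a homotopy from $a_{u_0}$ to
the zero path, then $P_\mu$ and $P_\nu$ vanish at $u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integrating Proposition~\ref{prop:stokes}(1) over the square gives
\begin{multline*}
\int_0^1\!\!\int_0^1\Lambda_{F(A,B)}\,\dd t\,\dd s
=\int_0^1\big(\Lambda_{B|_{t=1}}-\Lambda_{B|_{t=0}}\big)\dd s\\
-\int_0^1\big(\Lambda_{A|_{s=1}}-\Lambda_{A|_{s=0}}\big)\dd t.
\end{multline*}
So all terms of $\dd P_\mu+P_\nu$ cancel except $\int_0^1\Lambda_a\,\dd t$.

(2) Regard $\sigma$ as a parameter. The $\Gamma_\sigma$ form a single filling of
the pull-back of $a$ by $\mathrm{pr}:U\times J\to U$. Choose any lift, and let
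$\widetilde P_\mu,\widetilde P_\nu$ be its flux, which consists of forms on
$U\times J$. Since $\pa_\sigma\Gamma=\rho(j\pa_\sigma\Gamma)$,
Proposition~\ref{prop:stokes}(2) shows that
$i_{\pa_\sigma}\widetilde P_\mu=0$ and $i_{\pa_\sigma}\widetilde P_\nu=0$. By
(1),
$$
\dd\widetilde P_\mu=\mathrm{pr}^*\omega_a-\widetilde P_\nu,\qquad
\dd\widetilde P_\nu=\mathrm{pr}^*\dd\omega_a,
$$
so $i_{\pa_\sigma}$ annihilates these two forms as well. Hence
$\Lie_{\pa_\sigma}\widetilde P_\mu=0$ and $\Lie_{\pa_\sigma}\widetilde P_\nu=0$.
Taking $\Gamma_\sigma$ constant and interpolating linearly between two lifts, we
obtain the first assertion. The second one then follows.

(3) Write the two sections of the homotopy as finite sums near $[0,1]^2$. The
same sums define sections $A',B'$ along $\Gamma$. Then
$$
A=A'+j(\pa_t\Gamma-\rho(A')),\qquad B=B'+j(\pa_s\Gamma-\rho(B'))
$$
is a lift that pulls back to the homotopy at $u=u_0$. For this lift, all the
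sections in \eqref{eq:flux} pull back to zero at $u=u_0$, so all the integrands
vanish there.
\end{proof}

Part (3) controls $P_\mu$ at a single point, whereas (1) involves its
derivative. We therefore need one filling whose flux vanishes on an open set.

\subsection{Countably many fillings}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
It suffices to find a nonempty open subset of $U$ on which $\omega_a=0$.
Indeed, applying this to each open subset of $U$ shows that $\omega_a$ vanishes
on a dense set. So we may shrink $U$. The rank at $x(u)=\gamma(u,0)$ is bounded
and lower semicontinuous, so we may assume that it is a constant $d$.

\medskip
\noindent\textit{Small loops.} Fix $u_*\in U$. Choose anchors $V_1,\dots,V_d$
that form a basis of $D_{x(u_*)}$, and a smooth map $y:M\to\R^d$ such that the
matrix $(V_iy^j)$ is invertible at $x(u_*)$. Replacing the $V_i$ by linear
combinations, we may assume that $V_iy^j=\delta_i^j$ on an open neighbourhood
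$Q$ of $x(u_*)$ in $M$. At each point of $Q\cap X$ of rank $d$ we then have
\begin{equation}\label{eq:horizontal}
\xi=\dd y^i(\xi)\,V_i\qquad\text{for all }\xi\in D.
\end{equation}
After shrinking $U$, there is an open ball $\mathbb B\subseteq\R^d$ around $0$
such that
$$
\Psi(u,\lambda)=\exp(\lambda^iV_i)(x(u))
$$
is defined and lies in $Q$ for $(u,\lambda)\in U\times\mathbb B$. The rank is
$d$ along $\Psi$, and $y(\Psi(u,\lambda))=y(x(u))+\lambda$. By
Lemma~\ref{lem:leaves}(2) and \eqref{eq:horizontal},
\begin{equation}\label{eq:Psi}
\pa_{\lambda^i}\Psi=V_i\circ\Psi.
\end{equation}
Call a loop $\ell$ in $X$ based at $x(u)$ \textit{small} if it lies in $Q$ and
$\lambda(t)=y(\ell(t))-y(x(u))$ lies in $\mathbb B$ for all $t$. If a small loop
is tangent to $D$ and the rank is $d$ along it, then
\begin{equation}\label{eq:small}
\ell(t)=\Psi(u,\lambda(t)).
\end{equation}
Indeed, both sides solve $\dot z=\dot\lambda^iV_i(z)$ with $z(0)=x(u)$.

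\medskip
\noindent\textit{Controls.} By the Lindel\"of property of each set of constant
rank, there is a sequence of anchors $W_1,W_2,\dots$ that spans $D$ at every
point of $X$. Let $C_N$ be the space of compactly supported smooth maps
$(0,1)\times\R\to\R^N$, with the supremum norm. It is a separable normed space.
For $c\in C_N$, extended by zero to $\R^2$, let $\gamma_c$ solve
$$
\pa_s\gamma_c=c^i(t,s)\,W_i\circ\gamma_c,\qquad\gamma_c(u,t,0)=\gamma(u,t).
$$
Call $(u,c)$ \textit{admissible} if $\gamma_c(u,t,s)$ is defined for all $t$ and
all $s\in[0,1]$, and the loop $\ell=\gamma_c(u,\cdot,1)$ is small. By Gronwall's
inequality, the admissible pairs form an open subset of $U\times C_N$. Let
$U_c$ be the open set of $u$ for which $(u,c)$ is admissible.

The map $\gamma_c$ takes values in $X$ by Lemma~\ref{lem:bony}, and the rank is
$d$ along it because $L$ has leaves. Also $\pa_t\gamma_c\in D$, by
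Lemma~\ref{lem:leaves}(2) with $s$ as the time variable. So \eqref{eq:small}
applies to $\ell$, and
$$
\Gamma_c(u,t,s)=\begin{cases}
\gamma_c(u,t,\kappa(2s)),&s\leq1/2,\\
\Psi\big(u,(1-\kappa(2s-1))\lambda(t)\big),&s\geq1/2,
\end{cases}
$$
is a filling with parameters in $U_c$. Let $Z_c\subseteq U_c$ be the set where
both components of its flux vanish. If $c$ depends affinely on a parameter
$\sigma$, then $\pa_\sigma\Gamma_c\in D$. This follows from
Lemma~\ref{lem:leaves}(2) for $s\leq1/2$, and from \eqref{eq:Psi} for
$s\geq1/2$.

\medskip
\noindent\textit{Baire's theorem.} Choose a countable dense subset of each
$C_N$, and let $\mathcal C$ be the union of these subsets. We claim that the
sets $Z_c$, $c\in\mathcal C$, cover $U$.

Let $u_0\in U$, and let $\gamma_0(t,s)$ be the base of a homotopy from $a_{u_0}$
to the zero path. The rank is $d$ along $\gamma_0$, so $\gamma_0^*D$ is a vector
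bundle. Near $[0,1]^2$ it is spanned by $W_1,\dots,W_N$ for some $N$. Its
section $\pa_s\gamma_0$ vanishes for $t\notin[\varepsilon,1-\varepsilon]$. Hence
there is $c_0\in C_N$ with $\pa_s\gamma_0=c_0^i\,W_i\circ\gamma_0$ for
$s\in[0,1]$, and $\gamma_{c_0}(u_0,t,s)=\gamma_0(t,s)$ for these $s$. The final
loop is constant, so $(u_0,c_0)$ is admissible, and
$\Gamma_{c_0}(u_0,t,s)=\gamma_0(t,\kappa(2s))$. By Lemma~\ref{lem:flux}(3),
$u_0\in Z_{c_0}$.

Choose a neighbourhood $U'$ of $u_0$ and an open ball $C'$ around $c_0$ such
that $U'\times C'$ consists of admissible pairs. Take
$c\in\mathcal C\cap C'$. By Lemma~\ref{lem:flux}(2), applied along the segment
from $c_0$ to $c$, the fillings $\Gamma_{c_0}$ and $\Gamma_c$ have the same flux
on $U'$. So $u_0\in Z_c$, which proves the claim.

Each $Z_c$ is closed in the open set $U_c$, so it is a countable union of closed
subsets of $U$. By Baire's theorem, some $Z_c$ has nonempty interior. There
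$\omega_a=0$, by Lemma~\ref{lem:flux}(1).
\end{proof}

\section{Multiplicative forms in infinitesimal terms}\label{sec:mult}

\subsection{Differentiation of multiplicative forms}

With $\omega\in\Omega^k_{\mathrm{mult}}(\Grd(L))$ we associate the $\cO$-linear
maps
\begin{equation}\label{eq:munu}
\mu(e)=\iota_e\omega,\qquad\nu(e)=\iota_e\dd\omega.
\end{equation}
The form $\dd\omega$ is also multiplicative, and its pair is $(\nu,0)$.

\begin{proposition}\label{prop:diff}
Let $L$ be any Lie--Rinehart algebra over $X$, and let $\omega$ be
multiplicative, with pair $(\mu,\nu)$.
\begin{enumerate}
\item If $a$ is a family of paths and $p(u)=[a_u]$, then $p^*\omega=\omega_a$.
In particular, $(\mu,\nu)$ determines $\omega$.
\item The equations \eqref{eq:IM1}--\eqref{eq:IM3} hold on the open set
$X_0\subseteq X$ of points near which $L$ is finitely generated.
\end{enumerate}
\end{proposition}

\begin{proof}
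(1) Put $\hat g(u,t)=g(u;0,t)$. By \eqref{eq:chasles} and \eqref{eq:chainG}, we
have $i_{\pa_t}\hat g^*\omega=\mu_a$ and $i_{\pa_t}\hat g^*\dd\omega=\nu_a$.
Hence $\Lie_{\pa_t}\hat g^*\omega=\Lambda_a$. Now $\hat g(\cdot,1)=p$, while
$\hat g(\cdot,0)$ consists of units, on which $\omega$ vanishes by
multiplicativity. Integration in $t$ gives the result.

(2) Let $e,e'\in L$, with anchors $V,V'$, and let $p$ be a plot of $X_0$. For
$u$ near a given point and $(t,s)$ in a small disc around $0$, put
$$
\gamma(u,t,s)=\exp(tV)\exp(sV')(p(u)).
$$
We may assume that $\chi\circ\gamma=1$, where $\chi L\subseteq\sum_j\cO e_j$ and
$e_1=e'$. Write $\chi[e,e_j]=c_j^le_l$. Let $a=1\otimes e$ and
$b=b^j\otimes e_j$, where
$$
\pa_tb^l=-(c_j^l\circ\gamma)\,b^j,\qquad(b^j)|_{t=0}=(1,0,\dots,0).
$$
By \eqref{eq:nabla}, both $\rho(b)$ and $\pa_s\gamma$ are parallel in $t$. They
agree at $t=0$, so they are equal. Moreover $F(a,b)=0$ by the choice of $b$.

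Thus $(\gamma,a,b)$ is a flat family. Put $\hat g(u,t,s)=g(u;0,(t,s))$ and
$\Theta=\hat g^*\omega$. By \eqref{eq:chasles}, we may apply \eqref{eq:chainG}
in each of the variables $t$ and $s$. This gives
$$
i_{\pa_t}\Theta=\mu_a,\qquad i_{\pa_s}\Theta=\mu_b,\qquad
\Lie_{\pa_t}\Theta=\Lambda_a.
$$
The operator $i_{\pa_s}$ anticommutes with $i_{\pa_t}$ and commutes with
$\Lie_{\pa_t}$. So the left-hand sides of \eqref{eq:d1} and \eqref{eq:d2}
vanish. At $t=s=0$ we obtain $p^*S_\mu(e,e')=0$ and $p^*T_{\mu,\nu}(e,e')=0$.
The same argument for $\dd\omega$ gives $p^*T_{\nu,0}(e,e')=0$.
\end{proof}

\subsection{Integration and the main theorem}

\begin{theorem}\label{thm:main}
Let $L$ be a Lie--Rinehart algebra over a closed subset $X$ of a manifold $M$,
and let $k\geq1$.
\begin{enumerate}
\item If $L$ has leaves, then for every IM $k$-form $(\mu,\nu)$ on $L$ there is a
unique multiplicative $k$-form $\omega$ on $\Grd(L)$ satisfying
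\eqref{eq:munu}. It is given by \eqref{eq:omega}.
\item The formulas \eqref{eq:munu} define a bijection
$$
\Omega^k_{\mathrm{mult}}(\Grd(L))\longrightarrow\Omega^k_{\mathrm{IM}}(L)
$$
in each of the following cases:
\begin{enumerate}
\item[(i)] $L$ is locally finitely generated;
\item[(ii)] $X=M$, and $L$ has leaves and is finitely generated near each point
of a dense set.
\end{enumerate}
The last condition in \textup{(ii)} holds for every submodule of the sections of
a vector bundle over $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Uniqueness is Proposition~\ref{prop:diff}(1). For existence, write a plot
$p$ of $\Grd(L)$ locally as $p(u)=[a_u]$, and set $p^*\omega=\omega_a$. Suppose
that also $p(u)=[a'_u]$. The concatenation of $a$ with the reverse of $a'$ is a
family of paths each of which is homotopic to a zero path. By
Theorem~\ref{thm:inv}, $\omega_a-\omega_{a'}=0$. So $\omega$ is a well-defined
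form. It is multiplicative because \eqref{eq:omega} is additive under
concatenation.

To check \eqref{eq:munu}, let $q$ be a plot of $X$, let $e\in L$, and let
$\gamma(u,\tau)$ be the flow of $\rho(e)$ starting at $q(u)$. The plot $h$ that
defines $\iota_e$ is represented by the paths $\tau\kappa'(t)\otimes e$ along
$\gamma_t(u,\tau)=\gamma(u,\tau\kappa(t))$. Therefore
$$
h^*\omega=\int_0^1\kappa'(t)\Big(\dd\big(\tau\,\gamma_t^*\mu(e)\big)
+\tau\,\gamma_t^*\nu(e)\Big)\dd t.
$$
Contracting this form and its differential with $\pa_\tau$, and restricting to
$\tau=0$, we get $q^*\mu(e)$ and $q^*\nu(e)$.

(2) In case (i), $L$ has leaves by Lemma~\ref{lem:leaves}, and $X_0=X$. In case
(ii), the IM equations are identities between smooth forms on $M$, so they
extend from the dense set $X_0$. In both cases Proposition~\ref{prop:diff} gives
an injection into $\Omega^k_{\mathrm{IM}}(L)$, which is onto by (1).

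Finally, let $L$ be a submodule of the sections of a vector bundle. The
dimension of $\{e(x):e\in L\}$ is locally constant on a dense open set. Near a
point of this set, $L$ is generated by any elements whose values at the point
form a basis of that space.
\end{proof}

We now spell out several special cases.

\begin{itemize}
\item[(a)] \textit{Lie algebroids.} In the situation of Example~\ref{ex:lie},
$\iota_e$ is contraction with the right-invariant vector field of $e$, followed
by restriction to the units. So Theorem~\ref{thm:main} reduces to the theorem of
\cite{BC}. For a non-integrable Lie algebroid it describes the multiplicative
forms on the quotient space $\Grd(L)$ itself; compare the statements on the path
space in \cite{BC}, on a local groupoid in \cite{CMS} and on a stack in
\cite{TZ}.

\item[(b)] \textit{Closed and twisted forms.} For a closed form
$\phi\in\Omega^{k+1}(X)$, the multiplicative form $\sour^*\phi-\tar^*\phi$ has
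the pair $(-i_{\rho(\cdot)}\phi,0)$. Since pairs determine forms,
$\dd\omega=\sour^*\phi-\tar^*\phi$ if and only if $\nu(e)=-i_{\rho(e)}\phi$ for
all $e$. In particular, $\omega$ is closed exactly when $\nu=0$.

\item[(c)] \textit{Singular foliations.} The bijection holds for every
involutive submodule of $\cX(M)$ that spans an integrable distribution. This
covers the foliations of \cite{AS}. It also covers the module of all vector
fields tangent to a Stefan--Sussmann foliation, which need not be locally
finitely generated.

\item[(d)] \textit{Singular Dirac structures.} Let $\phi\in\Omega^{k+1}(M)$ be
closed. Let $L$ be a submodule of $\cX(M)\oplus\Omega^{k-1}(M)$ whose elements
$(V,\alpha)$ satisfy $i_V\alpha=0$, and which is closed under the bracket
$$
[(V,\alpha),(W,\alpha')]=([V,W],\ \Lie_V\alpha'-i_W\dd\alpha+i_Wi_V\phi).
$$
This is Example~\ref{ex:taut} with $\beta=-i_V\phi$. If $L$ has leaves, then
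$\Grd(L)$ carries a unique multiplicative $k$-form with
$\iota_{(V,\alpha)}\omega=\alpha$ and $\dd\omega=\sour^*\phi-\tar^*\phi$. For
$k=2$, this extends the construction of the $2$-form in \cite{BCWZ} to modules
of non-constant rank.

\item[(e)] \textit{Singular Poisson spaces.} Let $\pi$ be a bivector field on $M$
whose Hamiltonian vector fields are tangent to $X$, and such that $[\pi,\pi]$
vanishes on $X$. The real points of any affine Poisson scheme of finite type
over $\R$ are of this kind. Let $I$ be the ideal of functions vanishing on $X$.
By tangency, $\{I,C^\infty(M)\}\subseteq I$. So the anchor $\pi^\sharp$ and the
bracket
$[\alpha,\beta]=\Lie_{\pi^\sharp\alpha}\beta-i_{\pi^\sharp\beta}\dd\alpha$
descend to the finitely generated module
$$
L=\Omega^1(M)\big/\big(I\,\Omega^1(M)+C^\infty(M)\,\dd I\big).
$$
The remaining axioms can be checked on exact forms, where they follow from
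$[\pi,\pi]|_X=0$. The maps $\mu(\alpha)=\alpha|_X$ and $\nu=0$ are an IM
$2$-form. Hence $\Grd(L)$ carries a unique closed multiplicative $2$-form with
$\iota_{\dd f}\omega=\dd f|_X$ for all $f$. By \eqref{eq:chainG}, the flow
generated by $\dd f\in L$ is Hamiltonian for $\tar^*f$, as on a symplectic
groupoid. We make no claim of nondegeneracy over the singular points.
\end{itemize}

\begin{example}
Let $X$ be the nilpotent cone in $\mathfrak{sl}_2(\R)^*$, and let $L$ be as in
(e). Away from the vertex, the anchor identifies $L$ with the vector fields on
$X$. At the vertex the differentials of all functions in $I$ vanish, so the
fibre of $L$ is $\mathfrak{sl}_2(\R)$. Thus $\Grd(L)$ consists of the fundamental
groupoids of the two half-cones, together with the universal cover of
$\mathrm{SL}_2(\R)$ over the vertex. Although the dimension of the source fibres
jumps from $2$ to $3$, the symplectic forms of the two fundamental groupoids
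extend to a closed multiplicative form on all of $\Grd(L)$.
\end{example}

\section{The role of the hypotheses}\label{sec:sharp}

\subsection{Differentiation without finiteness}

An infinitely generated algebra may have too few homotopies to enforce the IM
equations.

\begin{proposition}\label{prop:witt}
For each $k\geq1$ there are a Lie--Rinehart algebra $L$ over $\R^{k-1}$ that has
leaves, and a multiplicative $k$-form on $\Grd(L)$ whose pair is not an IM form.
\end{proposition}

\begin{proof}
Let $\mathfrak w$ be the Lie algebra with basis $e_1,e_2,\dots$ and bracket
$[e_m,e_n]=(n-m)e_{m+n}$. Let $L=C^\infty(\R^{k-1})\otimes\mathfrak w$, with zero
anchor. A homotopy has constant base. It consists of maps
$a,b:\R^2\to\mathfrak w$, locally with values in a finite-dimensional subspace,
such that $[a,b]=\pa_sa-\pa_tb$.

Suppose that $a$ and $b$ are linearly independent on a relatively compact open
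set, and let $N$ be the largest index that occurs in them there. At a point
where $N$ occurs, their span has a basis with leading indices $N$ and $m$, where
$1\leq m<N$. Then $e_{N+m}$ occurs in $[a,b]$ but not in $\pa_sa-\pa_tb$, which
is absurd. Hence $[a,b]=0$ and $\pa_sa=\pa_tb$ everywhere.

It follows that the coefficient of $e_3$ in $\int_0^1a\,\dd t$ defines a smooth
morphism $f:\Grd(L)\to\R$. The form
$\omega=\dd f\wedge\sour^*\mathrm{vol}$ is multiplicative, since $\sour=\tar$.
It has $\mu([e_1,e_2])=\mu(e_3)=\mathrm{vol}\neq0$, contrary to \eqref{eq:IM2}.
\end{proof}

\subsection{Integration without leaves}

Kupka \cite{Ku} obtained an interval of critical values by summing infinitely
many functions, each with two critical values. We realize such sums as areas of
homotopies.

\begin{proposition}\label{prop:kupka}
There are a Lie--Rinehart algebra $L$ over $\R^3$, contained in the sections of a
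vector bundle, and an IM $1$-form on $L$ that is not the pair of any
multiplicative form on $\Grd(L)$.
\end{proposition}

\begin{proof}
\textit{The algebra.} For $n\geq1$, let $\Delta_n\subset\R^2$ be the closed disc
with centre $(1/(4n),0)$ and radius $1/(20n^2)$. These discs are disjoint, and
they lie in a compact subset of the open disc $\Delta$ of radius $1/2$ around
$0$. Let $\Delta_n'$ be the concentric disc of half the radius, and let $\Sigma$
be the closed set $\{0\}\cup\bigcup_n\Delta_n'$. By rescaling two fixed bump
functions, we obtain functions $\varphi_n$ supported in $\Delta_n'$ with integral
$1$, and functions $\psi_n$ supported in $\Delta_n$ and equal to $1$ near
$\Delta_n'$. Their derivatives of any fixed order grow polynomially in $n$. Put
$\delta_n=\exp(-\sqrt n)$ and
$$
h(x,y,z)=\sum_{n\geq1}2^{-n}\varphi_n(x,y)\,\kappa(z/\delta_n),\qquad
\eta=h\,\dd x\wedge\dd y.
$$
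The function $h$ is smooth, because $\sum_n2^{-n}n^m\delta_n^{-m}<\infty$ for
every $m$. It is supported in $\Sigma\times\R$.

Let $\cD$ be the module of vector fields on $\R^3$ whose $\pa_z$-component
vanishes to infinite order along $\Sigma\times\R$. It is involutive. It spans a
plane at each point of $\Sigma\times\R$, so $\dd\eta$ vanishes on any three of
its elements. Define
$$
L=\{(V,f,\beta)\in\cD\oplus C^\infty(\R^3)\oplus\Omega^1(\R^3):\
\beta+i_V\eta\ \text{annihilates}\ \cD\}.
$$
If $(V,f,\beta)$ and $(W,f',\beta')$ lie in $L$, and $Z\in\cD$, then
$$
\big(\Lie_V\beta'-i_W\dd\beta+i_{[V,W]}\eta\big)(Z)=-\dd\eta(V,W,Z)=0.
$$
So $L$ is closed under \eqref{eq:bracket}. Also $i_V\beta=0$. By
Example~\ref{ex:taut}, $L$ is a Lie--Rinehart algebra with the IM $1$-form
$\mu(V,f,\beta)=f$, $\nu(V,f,\beta)=\beta$.

\medskip
\noindent\textit{A family of loops.} Fix a $1$-form $\vartheta_0$ on $\R^2$ such
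that $\dd\vartheta_0$ has compact support in $\Delta$ and integral $-1$. Fix a
function $\chi(x,y)$ that vanishes on $\Delta$ and equals $1$ near the unit
circle. Let $\ell(t)=(\cos2\pi\kappa(t),\sin2\pi\kappa(t))$, viewed in the plane
$z=0$. For $\tau\in(0,1)$ put
$$
a_\tau=\dd x(\dot\ell)\otimes(\chi\pa_x,0,0)
+\dd y(\dot\ell)\otimes(\chi\pa_y,0,0)
+\tau\,\vartheta_0(\dot\ell)\otimes(0,1,0).
$$
This is a family of loops along $\ell$, and
\begin{equation}\label{eq:nonzero}
\omega_a=\Big(\int_\ell\vartheta_0\Big)\dd\tau=-\dd\tau.
\end{equation}

\medskip
\noindent\textit{Each loop is trivial.} Fix $\tau$ and a binary expansion
$\tau=\sum_n2^{-n}\epsilon_n$, with $\epsilon_n\in\{0,1\}$. The function
$\zeta=\sum_n\epsilon_n\delta_n\psi_n$ on $\R^2$ is smooth, because
$\sum_n\delta_nn^m<\infty$ for every $m$. Its differential vanishes near each
$\Delta_n'$, and hence to infinite order along $\Sigma$. Since
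$\kappa(\epsilon_n)=\epsilon_n$ and $\kappa'(\epsilon_n)=0$, we have
\begin{equation}\label{eq:critical}
\int_{\R^2}h(x,y,\zeta)\,\dd x\,\dd y=\tau,\qquad(\pa_zh)(x,y,\zeta)=0.
\end{equation}
By the first equation and the Poincar\'e lemma with compact supports, there is a
$1$-form $\vartheta=f_1\,\dd x+f_2\,\dd y$ on $\R^2$ which equals
$\tau\vartheta_0$ outside $\Delta$ and satisfies
$\dd\vartheta=-h(x,y,\zeta)\,\dd x\wedge\dd y$. The elements
$$
e_1=\big(\pa_x+(\pa_x\zeta)\pa_z,\ f_1,\ -h\,\dd y\big),\qquad
e_2=\big(\pa_y+(\pa_y\zeta)\pa_z,\ f_2,\ h\,\dd x\big)
$$
lie in $L$. Using \eqref{eq:bracket} and $(\pa_zh)\,\dd\zeta=0$, we find
$$
[e_1,e_2]=\big(0,\ h(x,y,z)-h(x,y,\zeta),\ -(\pa_zh)\,\dd z\big).
$$
By the second equation in \eqref{eq:critical} and Hadamard's lemma, this equals
$(z-\zeta)\,(0,h_1,h_2\,\dd z)$, where $h_1$ and $h_2$ are smooth and supported
in $\Sigma\times\R$. The factor $(0,h_1,h_2\,\dd z)$ lies in $L$. Hence
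$1\otimes[e_1,e_2]=0$ along the graph $\gamma(x,y)=(x,y,\zeta(x,y))$, and
$(\gamma,1\otimes e_1,1\otimes e_2)$ is a flat family on $\R^2$. Its pull-back
along $\ell$ is $a_\tau$. As $\R^2$ is convex, $a_\tau$ is homotopic to the zero
path.

Thus the plot $\tau\mapsto[a_\tau]$ is constant, and it pulls back every $1$-form
on $\Grd(L)$ to zero. If $(\mu,\nu)$ were the pair of a multiplicative form, this
would contradict \eqref{eq:nonzero} and Proposition~\ref{prop:diff}(1).
\end{proof}

In this example the rank is $2$ over $\Sigma$ and $3$ elsewhere, and it changes
along the flow of $\pa_x\in\rho(L)$. The integral \eqref{eq:omega} is still
invariant under smooth families of homotopies, by
Proposition~\ref{prop:stokes}(1). So that invariance alone does not imply
Theorem~\ref{thm:inv}.

\end{document}
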